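\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{Breaking the $2^n$ barrier for constrained coloring\\ and bin packing with conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}
\newtheorem{observation}{Observation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Par}{Par}

\begin{document}

\maketitle

\begin{abstract}
Inclusion-exclusion decides in $O^*(2^n)$ time whether a graph has a proper $k$-coloring whose color classes satisfy arbitrary side constraints.
For fixed $k$, exponentially faster algorithms are known for plain $k$-coloring, which has no side constraints (Pratt, 2026, and Zamir, 2026), and for Bin Packing with $k$ bins, which has no edges (Nederlof, Pawlewicz, Swennenhuis and W\k{e}grzycki, 2021).
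We show that their common generalization, Bin Packing with Conflicts, can be solved deterministically in $O^*((2-\varepsilon_k)^n)$ time for every fixed number $k$ of bins.

The main step is a speedup that assumes nothing about the side constraints.
If the graph has a matching with $\nu$ edges, then constrained $k$-coloring can be solved in $O^*(2^{n-\varepsilon_k\nu})$ time, even when the constraints are given by oracles.
The linear dependence of the saving on $\nu$ is best possible.
We derive this from a new algorithm for three-way partitioning, which beats $2^n$ as soon as one of the three parts must be independent in a fixed perfect matching.
The algorithm keeps only those terms of a Fourier sum that lie in a code, and cancels the resulting errors by rectangular matrix multiplication.
\end{abstract}

\section{Introduction}
Many NP-hard problems ask for a partition of $n$ objects into $k$ classes, each of which has to pass some test.
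In \emph{$k$-coloring} every class has to be an independent set of a given graph.
In \emph{Bin Packing} the objects have sizes and every class has to fit into a bin.
In \emph{Bin Packing with Conflicts} both conditions are imposed at once.
This problem, also known as scheduling with incompatible jobs, has been studied since the work of Bodlaender, Jansen and Woeginger~\cite{BJW94} and of Jansen and \"Ohring~\cite{JO97}.

In 2009, Bj\"orklund, Husfeldt and Koivisto~\cite{BHK09} showed that all problems of this kind can be solved in $O^*(2^n)$ time, whatever the tests are.
Improvements over this bound have been found for one problem at a time.

For coloring, Zamir~\cite{Zamir21} obtained $O((2-\varepsilon)^n)$ time for five and six colors.
In 2026, Pratt~\cite{Pratt26} and Zamir~\cite{Zamir26} independently gave randomized $O((2-\varepsilon_k)^n)$ algorithms for every $k$.
Very recent preprints~\cite{OpenAI26,Anthropic26,Gaspers26} give subexponential algorithms for satisfiability of bounded width, and hence for $k$-coloring.

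For Bin Packing, meeting in the middle handles two bins~\cite{HS74} and three bins~\cite{LLST13}.
Nederlof, Pawlewicz, Swennenhuis and W\k{e}grzycki~\cite{NPSW23} gave a randomized $O^*((2-\varepsilon_k)^n)$ algorithm for every fixed number $k$ of bins.
The new satisfiability algorithms are not known to help here, because the sizes may be long numbers.
Already with two bins the problem contains Subset Sum, for which the fastest algorithms we know of are still exponential~\cite{LY26}.

These two lines of work do not combine in an evident way.
The coloring algorithms use the fact that every constraint involves only two vertices, whereas a capacity constraint involves all of them.
The packing algorithm cuts the content of a bin into two pieces that interact through a single number, whereas conflicts make every item of one piece interact with the other piece.
To the best of our knowledge, no bound better than $O^*(2^n)$ is known for the combined problem for any $k\geq 4$.

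\begin{open}\label{openbpc}
Can Bin Packing with Conflicts with $k$ bins be solved in $O^*((2-\varepsilon_k)^n)$ time, for some $\varepsilon_k>0$, for every $k$?
\end{open}

One may ask for more.
In \emph{constrained $k$-coloring}, the $i$-th color class must be independent and must also belong to an arbitrary family $\mathcal{F}_i$, given by an oracle.
If the graph has no edges then $\Omega(2^n)$ queries are needed, so a faster algorithm has to profit from the edges.

\begin{open}\label{opengen}
Can constrained $k$-coloring be solved exponentially faster than $2^n$ whenever the graph has a matching of linear size?
\end{open}

We answer both questions affirmatively.

The natural tool for arbitrary constraints is \emph{three-way partitioning}.
Given functions $f,g,h$ on the subsets of a set $U$, the task is to compute
\[
\Par(f,g,h):=\sum_{(A,B,C)\text{ a partition of }U} f(A)\,g(B)\,h(C).
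\]
When all three parts are substantially smaller than $|U|/2$, the input is exponentially shorter than $2^{|U|}$, and one may hope for a faster algorithm.
Speedups of this kind, and their consequences for set cover, chromatic number and bin packing, were derived from Strassen's asymptotic rank conjecture~\cite{BK24,Pratt24,BCHKP25,DDGGW26}.
However, a recent result of Liu, reported in~\cite[Section~1.3]{CMZ26}, states that the balanced three-way partitioning tensor has asymptotic rank $2^{|U|-O(\log|U|)}$.
Our main technical theorem shows that a mild restriction on just one of the three parts is enough for an unconditional speedup.

\begin{theorem}\label{threeway}
For every $0<\delta<\frac12$ there exists $\varepsilon>0$ such that the following holds.
Let $M$ be a perfect matching on a set $U$, and let $f,g,h$ be integer-valued functions on the subsets of $U$.
Assume that $f$ and $g$ vanish on sets larger than $(\frac12-\delta)|U|$, and that $h$ vanishes on sets containing an edge of $M$.
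Then $\Par(f,g,h)$ can be computed in $O^*((2-\varepsilon)^{|U|})$ time.
\end{theorem}

We use it to answer Problem~\ref{opengen}.

\begin{theorem}\label{constrained}
For every $k$ there exists $\varepsilon_k>0$ such that constrained $k$-coloring can be solved in $O^*(2^{n-\varepsilon_k\nu})$ time, where $\nu$ is the size of a maximum matching of the graph.
\end{theorem}

In Appendix~\ref{lower} we show that in general the saving in the exponent cannot exceed $2\nu$.
Graphs with no large matching have a small vertex cover, and for capacity constraints we can treat them by a separate argument.
This works even if the size of a job depends on the machine that receives it.

\begin{theorem}\label{scheduling}
For every $k$ there exists $\varepsilon_k>0$ such that scheduling with conflicts on $k$ unrelated machines can be solved in $O^*((2-\varepsilon_k)^n)$ time.
\end{theorem}

The special case in which all machines assign the same size to each job answers Problem~\ref{openbpc}.

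\begin{corollary}\label{bpc}
For every $k$ there exists $\varepsilon_k>0$ such that Bin Packing with Conflicts with $k$ bins can be solved in $O^*((2-\varepsilon_k)^n)$ time.
\end{corollary}

All of our algorithms are deterministic and use exponential space.
They rely neither on a conjecture nor on the new satisfiability algorithms.
Apart from textbook facts, we use only a 1983 theorem of Lotti and Romani~\cite{LR83} on rectangular matrix multiplication.

Several ingredients have precedents.
Saving a constant factor on each of many disjoint blocks of constant size is the mechanism behind the algorithms of~\cite{BHKK10,Zamir21} for graphs with vertices of low degree.
Zamir~\cite{Zamir23} used matrix multiplication to evaluate sums of products in which each factor ignores some of the variables.
Fan and Kang~\cite{FK26} used Hamming codes to group inclusion-exclusion terms.
For $k=3$, the colorings of one edge form the small Coppersmith--Winograd tensor, so that case of Theorem~\ref{constrained} can also be derived from the fact that its asymptotic rank is below~$4$~\cite{AL26}.
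Our treatment of graphs with a small vertex cover is a version of the representation method~\cite{HGJ10}, which was applied to set partitioning in~\cite{Nederlof16,NPSW23}.
The central new ingredient is the identity of Lemma~\ref{identity}, which repairs a truncated Fourier sum while looking at only two of the three parts.

\subsection{Organization of the Paper}
Section~\ref{prel} contains the definitions and the standard tools.
In Section~\ref{prevalg} we recall how three-way partitioning is solved in $O^*(2^n)$ time.

Section~\ref{faster} is the core of the paper and proves Theorem~\ref{threeway}.
In Section~\ref{oneblock} we establish an identity for a block of constantly many edges, and in Section~\ref{manyblocks} we turn it into an algorithm.

In Section~\ref{redcol} we deduce Theorem~\ref{constrained}, and in Section~\ref{redsched} we deduce Theorem~\ref{scheduling}.
Section~\ref{conclusions} lists the problems that remain open.

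\section{Preliminaries}\label{prel}
Throughout, $G=(V,E)$ is a graph with $n$ vertices and $k\geq2$ is a constant; the case $k=1$ is trivial.
Partitions are ordered, and their classes may be empty.
Logarithms are binary.
We write $[\mathcal{E}]$ for the indicator of a statement $\mathcal{E}$, and $\one_S$ for the characteristic vector of a set $S$ over $\F_2$.
The notation $O^*$ hides factors polynomial in the size of the ground set and in the bit length of the input numbers.
A function that is promised to vanish outside some family is given as a table of its values on that family.

In \emph{constrained $k$-coloring} we are given $G$ and membership oracles for families $\mathcal{F}_1,\ldots,\mathcal{F}_k$ of subsets of $V$.
We must decide whether $V$ has a partition $(S_1,\ldots,S_k)$ into independent sets with $S_i\in\mathcal{F}_i$ for every $i$.

In \emph{scheduling with conflicts on $k$ unrelated machines}, the vertices of $G$ are called jobs.
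We are given loads $p_i(v)\in\Z\cup\{\infty\}$ and capacities $c_i\in\Z$, written in binary, for all $i\in\{1,\ldots,k\}$ and $v\in V$.
A \emph{schedule} is a partition $(S_1,\ldots,S_k)$ of $V$ into independent sets such that $p_i(S_i):=\sum_{v\in S_i}p_i(v)\leq c_i$ for every $i$.
We must decide whether a schedule exists.

We use Hoeffding's inequality in the following form.
If $Y$ is a sum of $N$ independent $\{0,1\}$-valued random variables and $x\geq0$, then
\begin{equation}\label{hoeffding}
\Pr\left(Y\leq \mathbb{E}[Y]-xN\right)\leq e^{-2x^2N}.
\end{equation}
In particular, an $N$-element set has at most $2^Ne^{-2x^2N}$ subsets of size at most $(\frac12-x)N$.

\subsection{Trimmed Subset Convolution}
The \emph{subset convolution} of set functions $f_1,\ldots,f_j$ is the function whose value at $X$ is the sum of $\prod_i f_i(X_i)$ over all partitions $(X_1,\ldots,X_j)$ of $X$.
For $j=0$ it is the indicator of the empty set.
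The next lemma is due to Bj\"orklund, Husfeldt, Kaski and Koivisto~\cite{BHKK07,BHKK10}.

\begin{lemma}\label{trimmed}
Let $\mathcal{D}$ be an explicitly listed family that is closed under taking subsets.
The subset convolution of at most $k$ integer-valued functions can be computed on all of $\mathcal{D}$ in $O^*(|\mathcal{D}|)$ time.
\end{lemma}
\begin{proof}
Let $\hat f_i(Z):=\sum_{Y\subseteq Z}f_i(Y)x^{|Y|}$, where $x$ is a formal variable.
By inclusion-exclusion, the required value at $X$ is the coefficient of $x^{|X|}$ in $\sum_{Z\subseteq X}(-1)^{|X\setminus Z|}\prod_i\hat f_i(Z)$.
Each of these sums over subsets is computed by processing the elements one at a time.
When an element $v$ is processed, the entry of a set $X\ni v$ is updated using only the entry of $X\setminus\{v\}$.
Hence no set outside $\mathcal{D}$ is ever needed.
\end{proof}

\subsection{Rectangular Matrix Multiplication}
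Lotti and Romani~\cite{LR83} proved that the exponent of rectangular matrix multiplication satisfies $\omega(1,K,1)-K\to1$ as $K\to\infty$.
Explicitly, we have the following.

\begin{theorem}[\cite{LR83}]\label{rect}
For every $\eta>0$ there is an integer $K\geq1$ such that a $d\times d^K$ rational matrix can be multiplied by a $d^K\times d$ rational matrix using $O(d^{K+1+\eta})$ arithmetic operations.
\end{theorem}

The algorithm applies one fixed bilinear identity with rational coefficients recursively, so on integer inputs its numbers have length polynomial in $\log d$ and the length of the entries.
By cutting the middle dimension into pieces of length $d^K$, we can multiply a $d\times D$ matrix by a $D\times d$ matrix with $O(Dd^{1+\eta})$ operations whenever $D\geq d^K$.

\subsection{Decision versus Search}
We describe decision algorithms only.
To find a solution, fix the classes of the vertices one after the other.
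A vertex $v$ is forced into class $i$ by deleting from $\mathcal{F}_i$ the sets that omit $v$, or by setting $p_j(v)=\infty$ for all $j\neq i$.
Neither operation changes the graph, so $O(kn)$ decisions suffice.
The minimum makespan is found by binary search on a common capacity.

\section{Overview of the $O^*(2^n)$ algorithm}\label{prevalg}
We recall the Fourier form of the algorithm of~\cite{BHK09} for three parts, since it is the form that we modify.

\begin{definition}
The \emph{defect} of a triple $A,B,C\subseteq U$ is the vector $\lambda:=\one_A+\one_B+\one_C+\one_U\in\F_2^U$.
\end{definition}

Thus $\lambda_v=0$ exactly when $v$ lies in an odd number of the three sets.
Positive integers whose average is one are all equal to one, and so we have the following.

\begin{observation}\label{parity}
Let $X\subseteq U$.
The sets $A,B,C$ induce a partition of $X$ if and only if their defect vanishes on $X$ and $|A\cap X|+|B\cap X|+|C\cap X|=|X|$.
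\end{observation}

The condition on the sizes is enforced by treating each triple of sizes separately.
The condition on the defect is enforced by the identity
\begin{equation}\label{characters}
[w=0]=2^{-N}\sum_{z\in\F_2^N}(-1)^{\langle z,w\rangle}\qquad\text{for }w\in\F_2^N.
\end{equation}
Indeed, suppose that $f,g,h$ are supported on sets of three fixed sizes that add up to $n=|U|$, and let $\tilde f(z):=\sum_Af(A)(-1)^{\langle z,\one_A\rangle}$.
Then
\[
\Par(f,g,h)=2^{-n}\sum_{z\in\F_2^U}(-1)^{\langle z,\one_U\rangle}\,\tilde f(z)\,\tilde g(z)\,\tilde h(z).
\]
The fast Walsh--Hadamard transform computes all values of $\tilde f,\tilde g,\tilde h$ with $O(n2^n)$ operations.

\section{Faster Three-way Partitioning with an Independent Part}\label{faster}
In this section we prove Theorem~\ref{threeway}.
We start with an outline.

Suppose that in the last formula we sum only over the vectors $z$ orthogonal to a subspace $\Lambda$.
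The number of terms drops by a factor of $|\Lambda|$, but we now count all triples whose defect lies in $\Lambda$.
We remove the unwanted triples by multiplying by a correction factor $\Phi$, which is a sum of slightly more than $|\Lambda|$ products.
This brings the number of terms back to slightly more than $2^{|U|}$.

The gain comes from the fact that $\Phi$ can be chosen to depend only on $A$ and $B$.
The index of a term of $\Phi$ is then shared by two of the three functions, and the sum over this index is a matrix product with a long middle dimension.
We set aside a small set $T\subseteq U$ on which no Fourier transform is taken, and index the rows and columns of this product by $A\cap T$ and $B\cap T$.
There are exponentially fewer than $2^{|T|}$ such rows and columns, and by Theorem~\ref{rect} the product costs little more than reading the matrices.

The matching is what allows $\Phi$ to ignore $C$.
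Let $\{u,v\}$ be an edge and suppose that $u$ is known to be covered exactly once.
If $u$ is in neither $A$ nor $B$, then it is in $C$, and therefore $v$ is not in $C$.
The defect at $v$ can then be read from $A$ and $B$ alone.

\subsection{A single block}\label{oneblock}
In every edge of $M$ we call one endpoint the \emph{guard} and the other the \emph{ward}.
Fix an integer $a\geq1$ and put
\[
L:=4a^2,\qquad b:=(2^a-1)L,\qquad \rho:=2^a(L+1)^2.
\]

\begin{definition}
A \emph{block} is an ordered list of $b$ edges of $M$.
We identify a block with its set $Q$ of $2b$ endpoints.
It is divided into $2^a-1$ \emph{groups} of $L$ consecutive edges, indexed by the nonzero vectors $y\in\F_2^a$, and $P_y$ denotes the set of guards of group $y$.
A set $C$ \emph{misses} the block if it contains none of the guards of the first $a$ edges.
It \emph{hits} the block if $C\cap P_y\neq\emptyset$ for every $y\neq0$.
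\end{definition}

\begin{definition}
A function $\Phi(A,B)$ has \emph{rank at most $D$} if $\Phi(A,B)=\sum_{i=1}^D\varphi_i(A)\psi_i(B)$ for some integer-valued functions $\varphi_i,\psi_i$.
\end{definition}

The following identity comes in two modes, called \emph{miss} and \emph{hit}.
It is important that $\rho$ exceeds $2^a$ only by a factor polynomial in $a$.

\begin{lemma}\label{identity}
For each mode there is a positive integer $\kappa$ with the following property.
For every block $Q$ there are an $a$-dimensional subspace $\Lambda_Q\subseteq\F_2^Q$ and a function $\Phi_Q(A,B)$ of rank at most $\rho$, depending only on $A\cap Q$ and $B\cap Q$, such that
\[
\Phi_Q(A,B)=\kappa\cdot[\lambda|_Q=0]
\]
for every triple $(A,B,C)$ whose defect $\lambda$ satisfies $\lambda|_Q\in\Lambda_Q$, provided that:
\begin{itemize}
\item in the miss mode, $C$ misses $Q$;
\item in the hit mode, $C$ hits $Q$, $C$ contains no edge of $M$, and every guard of $Q$ lies in exactly one of $A,B,C$.
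\end{itemize}
Moreover, in the hit mode every vector of $\Lambda_Q$ vanishes on the guards.
\end{lemma}
\begin{proof}
In the miss mode, let $Q_0$ be the set of the first $a$ guards and let $\Lambda_Q$ consist of the vectors supported on $Q_0$.
Put $\kappa:=1$ and
\[
\Phi_Q(A,B):=\sum_{X\subseteq Q_0}[A\cap Q_0=X]\cdot[B\cap Q_0=Q_0\setminus X].
\]
The rank is at most $2^a$.
Since $C\cap Q_0=\emptyset$, the defect vanishes on $Q_0$ if and only if $A$ and $B$ induce a partition of $Q_0$, as required.

In the hit mode, for $x\in\F_2^a$ let $\lambda^x\in\F_2^Q$ be the vector that is $0$ on all guards and is $\langle x,y\rangle$ on all wards of group $y$.
The map $x\mapsto\lambda^x$ is linear and injective, and we let $\Lambda_Q$ be its image.
For each group $y$ define
\begin{align*}
n_y(A,B)&:=L-|A\cap P_y|-|B\cap P_y|,\\
\sigma_y(A,B)&:=\sum_{(u,v)}[u\notin A]\,[u\notin B]\,(-1)^{[v\in A]+[v\in B]},
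\end{align*}
where the sum is over the edges of group $y$, with guard $u$ and ward $v$.
Put $\kappa:=2^aL!$ and
\[
\Phi_Q(A,B):=L!-\sum_{y\neq0\,:\;n_y(A,B)\geq1}\frac{L!}{n_y(A,B)}\,\sigma_y(A,B).
\]

We first bound the rank.
Split the sum according to the group $y$, the edge $(u,v)$ in it, and the value $j=|A\cap P_y|\in\{0,\ldots,L\}$.
The resulting term is the product of $[\,|A\cap P_y|=j\,]\,[u\notin A]\,(-1)^{[v\in A]}$ and an integer-valued function of $B$, since for fixed $j$ the number $n_y$ depends only on $B$.
The rank is thus at most $1+(2^a-1)L(L+1)\leq\rho$.

Now let $(A,B,C)$ be as in the statement, with $\lambda|_Q=\lambda^x$.
Every guard is covered exactly once and $C$ hits $Q$, so $n_y(A,B)=|C\cap P_y|\geq1$ for all $y\neq0$.
The nonzero terms of $\sigma_y(A,B)$ are those with $u\in C$.
For each of them $v\notin C$, and hence $[v\in A]+[v\in B]\equiv1+\langle x,y\rangle\pmod2$.
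It follows that $\sigma_y(A,B)=-n_y(A,B)\,(-1)^{\langle x,y\rangle}$.
By~\eqref{characters},
\[
\Phi_Q(A,B)=L!\Bigl(1+\sum_{y\neq0}(-1)^{\langle x,y\rangle}\Bigr)=2^aL!\cdot[x=0].\qedhere
\]
\end{proof}

A given set $C$ may neither miss nor hit a given block.
We next show that a short hint provides many blocks on which one of the modes applies.

\begin{definition}
Fix $4m$ pairwise disjoint blocks.
A \emph{hint} consists of a permutation $\pi$ of $\{1,\ldots,b\}$, a mode, and a choice of $m$ of the blocks.
The hint \emph{fits} $C$ if, after the edges of each block are reordered by $\pi$, the set $C$ misses all chosen blocks (in the miss mode) or hits all chosen blocks (in the hit mode).
\end{definition}

\begin{lemma}\label{hints}
There are at most $2\cdot b!\cdot16^m$ hints, and every set $C$ is fitted by at least one of them.
\end{lemma}
\begin{proof}
The bound on the number of hints is immediate.
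Choose $\pi$ uniformly at random, and consider a block in which a fraction $p$ of the guards belong to $C$.
If $p\leq\frac1{2a}$, then $C$ fails to miss the reordered block with probability at most $ap\leq\frac12$.
If $p>\frac1{2a}$, then a given group has no guard in $C$ with probability at most $(1-p)^L\leq e^{-2a}$.
So $C$ fails to hit the reordered block with probability at most $2^ae^{-2a}\leq\frac12$.

The expected number of blocks that are missed or hit is therefore at least $2m$.
For some $\pi$, at least $m$ blocks are missed or at least $m$ blocks are hit.
\end{proof}

\subsection{From a single block to the entire matching}\label{manyblocks}
We now prove the main technical theorem.

\begingroup
\def\thetheorem{\ref{threeway}}
\begin{theorem}
For every $0<\delta<\frac12$ there exists $\varepsilon>0$ such that the following holds.
Let $M$ be a perfect matching on a set $U$, and let $f,g,h$ be integer-valued functions on the subsets of $U$.
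Assume that $f$ and $g$ vanish on sets larger than $(\frac12-\delta)|U|$, and that $h$ vanishes on sets containing an edge of $M$.
Then $\Par(f,g,h)$ can be computed in $O^*((2-\varepsilon)^{|U|})$ time.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

We choose constants, all depending only on $\delta$, in the following order.
Let $\eta:=\delta^2/2$ and let $K$ be given by Theorem~\ref{rect}.
Choose a positive integer $\tau$ so large that, with $a:=4K\tau$ and $L,b,\rho$ as in Section~\ref{oneblock},
\begin{equation}\label{tauchoice}
32(L+1)^2\leq2^{2\delta^2\tau}.
\end{equation}
This is possible because the left side is polynomial in $\tau$.
Finally, choose a multiple $\Gamma$ of $\tau$ so large that
\begin{equation}\label{gammachoice}
\Gamma\geq2\tau+4b,\qquad \rho\, e^{-4\delta^2\Gamma}\leq\tfrac1{32},\qquad \left(\tfrac34\right)^\Gamma\leq\tfrac1{32}.
\end{equation}
Let $\nu=|U|/2$ be the number of edges of $M$.
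Until the end of the proof we assume that $\nu=\Gamma m$ for an integer $m$.

\paragraph{Splitting into subproblems.}
Divide $M$ into $\Gamma/\tau$ \emph{segments} of $\tau m$ edges each.
A segment is \emph{light} for a set if that set contains at most a $(\frac12-\delta)$-fraction of its $2\tau m$ vertices.
By averaging, every set in the support of $f$ or $g$ has a light segment.
We classify the triples $(A,B,C)$ with $f(A)g(B)h(C)\neq0$ in three steps.
\begin{enumerate}
\item Fix the first light segment of $A$ and the first light segment of $B$.
Let $T$ be the set of vertices of these one or two segments, and let $R:=U\setminus T$.
Then $|T|\leq4\tau m$, and by~\eqref{gammachoice} we can fix $4m$ disjoint blocks inside $R$.
\item Fix the first hint that fits $C$.
Reorder the blocks accordingly, and let $Q_1,\ldots,Q_m$ be the chosen blocks.
\item For each of $A,B,C$, fix the number of guards and the number of wards that it contains in $R$.
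Keep only the choices in which the three numbers of guards add up to $|R|/2$, and so do the three numbers of wards.
\end{enumerate}
No partition is discarded in the last step.
Each condition concerns only one of the three sets, so it is imposed by setting some values of $f$, $g$ or $h$ to zero.
The first fitting hint can be found in polynomial time: take the first permutation and mode for which there are $m$ suitable blocks, and then the first $m$ such blocks.
By Lemma~\ref{hints}, we have written $\Par(f,g,h)$ as a sum of $O^*(16^m)$ subproblems.
From now on $f,g,h$ denote the functions of one subproblem.

\paragraph{A formula for one subproblem.}
Apply Lemma~\ref{identity} to $Q_1,\ldots,Q_m$ in the mode of the hint.
Let $\Lambda:=\Lambda_{Q_1}\oplus\cdots\oplus\Lambda_{Q_m}\subseteq\F_2^R$, where vectors are extended by zero outside the blocks, and let $\Phi:=\prod_j\Phi_{Q_j}$.
Expanding the product and padding with zero terms gives
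\[
\Phi(A,B)=\sum_{i=1}^D\varphi_i(A)\psi_i(B),\qquad D:=\rho^m,
\]
where each $\varphi_i$ and each $\psi_i$ can be evaluated in polynomial time.
Let $N:=|R|-am$, and fix a linear map $s:\F_2^R\to\F_2^N$ with kernel $\Lambda$.
For $S\subseteq U$ we abbreviate $s(\one_{S\cap R})$ to $s(S)$.

\begin{lemma}\label{global}
If $f(A)g(B)h(C)\neq0$, then
\[
[s(A)+s(B)+s(C)+s(U)=0]\cdot\Phi(A,B)=\kappa^m\cdot[A,B,C\text{ induce a partition of }R].
\]
\end{lemma}
\begin{proof}
The first bracket says that the defect satisfies $\lambda|_R\in\Lambda$.
If this fails, then both sides are zero, so assume that it holds.
In the hit mode $\lambda$ then vanishes on all guards in $R$.
By Step~3 and Observation~\ref{parity}, each of these guards is covered exactly once.
Hence in both modes Lemma~\ref{identity} applies to every $Q_j$.
Since $\lambda|_R$ is supported on these blocks, we get $\Phi(A,B)=\kappa^m[\lambda|_R=0]$.
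By Step~3 and Observation~\ref{parity} again, $\lambda|_R=0$ if and only if the triple induces a partition of $R$.
\end{proof}

For $z\in\F_2^N$ define matrices $F_z,G_z$ and a vector $H_z$ by
\begin{align*}
F_z[A',i]&:=\sum_{A\,:\,A\cap T=A'}f(A)\,\varphi_i(A)\,(-1)^{\langle z,s(A)\rangle},\\
G_z[i,B']&:=\sum_{B\,:\,B\cap T=B'}g(B)\,\psi_i(B)\,(-1)^{\langle z,s(B)\rangle},\\
H_z[C']&:=\sum_{C\,:\,C\cap T=C'}h(C)\,(-1)^{\langle z,s(C)\rangle}.
\end{align*}
Here $1\leq i\leq D$ and $C'$ ranges over all subsets of $T$.
The index $A'$ ranges over the subsets of $T$ for which the segment fixed for $A$ in Step~1 is light, and similarly for $B'$.
By~\eqref{hoeffding}, each of $A'$ and $B'$ takes at most
\[
d:=\bigl\lfloor2^{|T|-4\delta^2\tau m}\bigr\rfloor
\]
values.

\begin{lemma}\label{formula}
We have
\[
\Par(f,g,h)=\frac1{\kappa^m2^N}\sum_{z\in\F_2^N}(-1)^{\langle z,s(U)\rangle}\sum_{A'\cap B'=\emptyset}(F_zG_z)[A',B']\cdot H_z[T\setminus(A'\cup B')].
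\]
\end{lemma}
\begin{proof}
Expand the right side as a combination of the products $f(A)g(B)h(C)$.
A triple appears exactly when it induces a partition of $T$.
For such a triple the sum over $i$ inside the matrix product gives $\Phi(A,B)$.
By~\eqref{characters}, the sum over $z$ gives $2^N[s(A)+s(B)+s(C)+s(U)=0]$.
The claim now follows from Lemma~\ref{global}.
\end{proof}

\begin{lemma}\label{evaltime}
The formula of Lemma~\ref{formula} can be evaluated in $O^*(4^\nu\cdot32^{-m})$ time.
\end{lemma}
\begin{proof}
We first scan the input.
For every $A$ and every $i$ we add $f(A)\varphi_i(A)$ to the entry $(A\cap T,\,i,\,s(A))$ of a table, and we treat $g$ in the same way.
For every $C$ we add $h(C)$ to the entry $(C\cap T,\,s(C))$ of a third table.
By~\eqref{hoeffding} there are at most $4^\nu e^{-4\delta^2\nu}$ sets $A$ and as many sets $B$, and there are $3^\nu$ sets $C$ containing no edge of $M$.
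By~\eqref{gammachoice} the scan takes time
\[
O^*\bigl(4^\nu e^{-4\delta^2\Gamma m}\rho^m+3^\nu\bigr)=O^*(4^\nu\cdot32^{-m}).
\]

Next we apply the Walsh--Hadamard transform along the last coordinate of each table.
This yields $F_z,G_z,H_z$ for all $z$.
Together with the initialization of the tables, it takes $O^*(2^N(dD+2^{|T|}))$ time.

By the choice of $a$ we have $D\geq2^{am}=2^{4K\tau m}\geq2^{K|T|}$, so $D\geq d^K$ and $D\geq2^{|T|}\geq d$.
By Theorem~\ref{rect}, each product $F_zG_z$ takes $O^*(Dd^{1+\eta})$ time.
The inner sum of the formula has at most $d^2\leq Dd$ terms.
Everything except the scan therefore takes $O^*(2^NDd^{1+\eta})$ time.

Finally, $2^ND=2^{|R|}(L+1)^{2m}$ and $d^\eta\leq2^{\eta|T|}\leq2^{2\delta^2\tau m}$.
Using~\eqref{tauchoice}, we obtain
\[
2^NDd^{1+\eta}\leq2^{|R|}(L+1)^{2m}\cdot2^{|T|-2\delta^2\tau m}\leq4^\nu\cdot32^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threeway}]
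If $\nu=\Gamma m$, we apply Lemma~\ref{evaltime} to each of the $O^*(16^m)$ subproblems.
The total time is $O^*(4^\nu2^{-m})=O^*(2^{(1-1/(2\Gamma))|U|})$.

For general $\nu$, choose the constants for $\delta/2$ instead of $\delta$.
Set aside fewer than $\Gamma$ edges so that the number of remaining edges is divisible by $\Gamma$, and enumerate the constantly many ways to distribute their endpoints among $A,B,C$.
For large $\nu$, each choice leaves an instance that satisfies the assumptions with $\delta/2$.
Instances of bounded size are solved directly.
\end{proof}

\section{Reducing constrained coloring to three-way partitioning}\label{redcol}
In this section we derive the following from Theorem~\ref{threeway}.

\begingroup
\def\thetheorem{\ref{constrained}}
\begin{theorem}
For every $k$ there exists $\varepsilon_k>0$ such that constrained $k$-coloring can be solved in $O^*(2^{n-\varepsilon_k\nu})$ time, where $\nu$ is the size of a maximum matching of the graph.
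\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

Let $M$ be a maximum matching and let $U$ be the set of its $2\nu$ endpoints.
Outside $U$ we use ordinary inclusion-exclusion.
Inside $U$ we would like the largest color class to play the role of $C$, and to merge the other classes into two sets that are both noticeably smaller than half of $U$.
This can fail, but only when an even number of classes of nearly equal size cover almost all of $U$.
In that case the classes can be divided into two sides so that noticeably more than half of the edges of $M$ go across.
Each side then contains unusually few edges, and there are few such sets.

Call a partition $(S_1,\ldots,S_k)$ of $U$ \emph{proper} if no class contains an edge of $M$.
For a set $I$ of colors write $S_I:=\bigcup_{i\in I}S_i$.
Put $\delta:=\frac1{30k^2}$, and let $\mathcal{D}$ be the family of subsets of $U$ that contain at most $(\frac14-\frac1{8k})\nu$ edges of $M$.

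\begin{lemma}\label{dichotomy}
Every proper partition of $U$ satisfies at least one of the following.
\begin{itemize}
\item[(a)] The colors can be partitioned into sets $I$, $J$ and $\{c\}$ such that $|S_I|,|S_J|\leq(\frac12-\delta)|U|$.
\item[(b)] The colors can be partitioned into sets $I$ and $J$ such that $S_I,S_J\in\mathcal{D}$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that (a) fails, so in particular $u:=|U|$ is positive.
Number the classes so that their sizes satisfy $s_1\geq s_2\geq\cdots$, and append an empty class if $k$ is odd.
Let $I$ be the set of even indices and let $J$ be the set of odd indices other than $1$.
Then $|S_J|\leq|S_I|\leq u/2$.
As (a) fails, $|S_I|>(\frac12-\delta)u$.
Consequently,
\begin{equation}\label{pairs}
\sum_j(s_{2j-1}-s_{2j})=u-2|S_I|<2\delta u\qquad\text{and}\qquad|S_J|<(\tfrac12+\delta)u-s_1.
\end{equation}
If some $i\in I$ had $\delta u\leq s_i\leq s_1-2\delta u$, then moving $i$ from $I$ to $J$ would give (a).
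So no such $i$ exists.

Call both classes of the pair $(2j-1,2j)$ \emph{large} if $s_{2j}>s_1-2\delta u$, and \emph{small} otherwise.
In a small pair $s_{2j}<\delta u$, and hence $s_{2j-1}<3\delta u$ by~\eqref{pairs}.
The first pair is large by~\eqref{pairs}, and an empty class is small because $s_1\geq u/k$.
Thus there are $2p$ large classes with $1\leq p\leq k/2$, their sizes differ by less than $2\delta u$, and the small classes have at most $2k\delta u=4k\delta\nu$ vertices in total.

Let $X$ be the union of $p$ large classes chosen uniformly at random.
The sizes of $X$ and $U\setminus X$ differ by at most $2p\delta u+2k\delta u\leq3k\delta u$, so both are at most $(1+3k\delta)\nu$.
At least $(1-4k\delta)\nu$ edges of $M$ have both endpoints in large classes, and these two classes are distinct because the partition is proper.
Each such edge has exactly one endpoint in $X$ with probability $\frac p{2p-1}\geq\frac12+\frac1{2k}$.
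For some choice of $X$, therefore, at least $(\frac12+\frac1{2k}-4k\delta)\nu$ edges have exactly one endpoint in $X$.
As $M$ is a perfect matching of $U$, each of $X$ and $U\setminus X$ then contains at most
\[
\frac12\Bigl(1+3k\delta-\frac12-\frac1{2k}+4k\delta\Bigr)\nu\leq\Bigl(\frac14-\frac1{8k}\Bigr)\nu
\]
edges, which is (b).
\end{proof}

A \emph{case} is the set of all proper partitions of $U$ that satisfy (a) for one fixed choice of $I,J,c$, or that satisfy (b) for one fixed choice of $I,J$.
There are constantly many cases, and by Lemma~\ref{dichotomy} they cover all proper partitions.

\begin{lemma}\label{casesum}
There exists $\varepsilon_k>0$ such that for every case $\mathcal{P}$, and all integer-valued functions $f_1,\ldots,f_k$ on the subsets of $U$ that vanish on sets containing an edge of $M$, the sum
\[
\sum_{(S_1,\ldots,S_k)\in\mathcal{P}}\;\prod_{i=1}^kf_i(S_i)
\]
can be computed in $O^*(2^{(2-\varepsilon_k)\nu})$ time.
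\end{lemma}
\begin{proof}
Let $f$ be the subset convolution of the functions $f_i$ with $i\in I$, and let $g$ be that of the functions with $i\in J$.

In a case of type (a), compute $f$ and $g$ on the sets of size at most $(\frac12-\delta)|U|$, and replace them by zero on larger sets.
By Lemma~\ref{trimmed} and~\eqref{hoeffding} this takes $O^*(4^\nu e^{-4\delta^2\nu})$ time.
The required sum is $\Par(f,g,f_c)$, and Theorem~\ref{threeway} applies.

In a case of type (b), the required sum is $\sum f(X)g(U\setminus X)$ over all $X$ with $X,U\setminus X\in\mathcal{D}$.
The family $\mathcal{D}$ is closed under taking subsets, so it can be listed by adding one element at a time.
A uniformly random subset of $U$ contains each edge of $M$ independently with probability $\frac14$, so $|\mathcal{D}|\leq4^\nu e^{-\nu/(32k^2)}$ by~\eqref{hoeffding}.
Lemma~\ref{trimmed} completes the proof.
\end{proof}

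\begin{proof}[Proof of Theorem~\ref{constrained}]
Find $M$ in polynomial time and let $W:=V\setminus U$.
Enumerate a case $\mathcal{P}$ and nonnegative integers $w_1,\ldots,w_k$ with sum $|W|$.
For $Z\subseteq W$ and $S\subseteq U$, let $f_i^Z(S)$ be the number of sets $Y\subseteq Z$ of size $w_i$ such that $Y\cup S$ is independent in $G$ and belongs to $\mathcal{F}_i$.
This number is zero unless $S$ is one of the $3^\nu$ sets containing no edge of $M$.
For each such $S$, the values for all $Z$ are computed in $O^*(2^{|W|})$ time by summing over subsets as in Lemma~\ref{trimmed}.

Consider the sum
\[
\sum_{Z\subseteq W}(-1)^{|W\setminus Z|}\sum_{(S_1,\ldots,S_k)\in\mathcal{P}}\;\prod_{i=1}^kf_i^Z(S_i).
\]
A tuple $(Y_1,\ldots,Y_k)$ receives total sign one if its union is $W$, and zero otherwise.
Since the sizes $w_i$ add up to $|W|$, a tuple with union $W$ is a partition of $W$.
So the sum counts the solutions whose restriction to $U$ lies in $\mathcal{P}$ and whose classes have sizes $w_1,\ldots,w_k$ in $W$.
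By Lemma~\ref{dichotomy}, a solution exists if and only if one of these polynomially many sums is positive.

We evaluate each inner sum by Lemma~\ref{casesum}.
The total time is $O^*(2^{n-2\nu}(3^\nu+2^{(2-\varepsilon_k)\nu}))$, which has the required form.
\end{proof}

\section{Reducing scheduling with conflicts to constrained coloring}\label{redsched}
In this section we prove the following, and with it Corollary~\ref{bpc}.

\begingroup
\def\thetheorem{\ref{scheduling}}
\begin{theorem}
For every $k$ there exists $\varepsilon_k>0$ such that scheduling with conflicts on $k$ unrelated machines can be solved in $O^*((2-\varepsilon_k)^n)$ time.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

Theorem~\ref{constrained} settles graphs with a large matching.
In any other graph we can guess the machines of a small vertex cover, after which no conflicts remain.
However, the guess forbids some jobs on some machines, so even for Bin Packing with Conflicts what remains is not an instance of Bin Packing, and we cannot simply quote~\cite{NPSW23}.
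We therefore give a direct argument for instances without edges.

We divide a schedule into two halves and exchange a few jobs between them.
There are many ways to make the exchange, so it suffices to examine a sparse family of candidate halves.
Undoing the exchange is cheaper than the resulting saving, because it can be done in each half separately.

\begin{definition}
For $0<\sigma\leq\frac12$ let $q_\sigma:=2^{\lceil9/\sigma\rceil}$ and $\theta_\sigma:=\sigma/(6q_\sigma)$.
A schedule $(S_1,\ldots,S_k)$ is \emph{$\sigma$-divisible} if there are a partition $(X,Y)$ of $V$ and machines $\ell,r$, possibly equal, such that:
\begin{itemize}
\item $|X|,|Y|\leq(\frac12+\theta_\sigma)n$;
\item $|S_\ell\cap X|\geq\sigma n$ and $|S_r\cap Y|\geq\sigma n$;
\item each $S_i$ with $i\notin\{\ell,r\}$ is contained in $X$ or in $Y$, and if $\ell\neq r$ then $S_\ell\subseteq X$ and $S_r\subseteq Y$.
\end{itemize}
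\end{definition}

\begin{lemma}\label{divisible}
Let $\sigma_1:=\frac1{2k}$ and $\sigma_2:=\theta_{\sigma_1}/2$.
For large $n$, every schedule is $\sigma_1$-divisible or $\sigma_2$-divisible.
\end{lemma}
\begin{proof}
Number the machines so that $n_i:=|S_i|$ is non-increasing.
Let $X$ be the union of the classes of odd index, let $Y:=V\setminus X$, and let $x:=|X|-n/2$.
Then $2x=n_1-n_2+n_3-\cdots$, and so $n_1-n_2\leq2x\leq n_1$.

If $x\leq\theta_{\sigma_1}n$, then $n_1\geq n_2\geq n/k-2\theta_{\sigma_1}n\geq\sigma_1n$.
The schedule is $\sigma_1$-divisible with $\ell=1$ and $r=2$.

Otherwise, move $\lfloor x\rfloor$ jobs of $S_1$ from $X$ to $Y$.
Both sides now have size at most $(n+1)/2$, and each contains at least $\lfloor x\rfloor\geq\sigma_2n$ jobs of $S_1$.
The schedule is $\sigma_2$-divisible with $\ell=r=1$.
\end{proof}

\begin{lemma}\label{noedges}
For every $0<\sigma\leq\frac12$ there are $\varepsilon>0$ and an $O^*(2^{(1-\varepsilon)n})$ time algorithm for instances without edges that accepts if a $\sigma$-divisible schedule exists, and rejects if no schedule exists.
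\end{lemma}
\begin{proof}
We may assume that $n$ is large.
Write $q:=q_\sigma$, $\theta:=\theta_\sigma$ and $t:=\lfloor2\theta n\rfloor=\lfloor\sigma n/(3q)\rfloor$.
We enumerate the machines $\ell,r$ and a partition $(I,J)$ of the other machines.

\emph{Tables.}
For $Z\subseteq V$, let $\alpha(Z)$ be the minimum of $p_\ell(Z\setminus Z')$ over the sets $Z'\subseteq Z$ that can be partitioned among the machines of $I$ within their capacities.
The minimum of an empty set is $\infty$.
Define $\beta(Z)$ in the same way using $r$ and $J$.
We tabulate both functions on the sets of size at most $(\frac12-\theta)n+1$.
The feasible sets $Z'$ are found by Lemma~\ref{trimmed}, applied to the functions $S\mapsto[p_i(S)\leq c_i]$.
Then $\alpha(Z)$ is the minimum of the numbers $\alpha(Z\setminus\{v\})+p_\ell(v)$ for $v\in Z$, together with $0$ if $Z$ itself is feasible, and likewise for $\beta$.
By~\eqref{hoeffding} this takes $O^*(2^ne^{-2\theta^2n})$ time.

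\emph{Candidate halves.}
Fix $\lfloor n/q\rfloor$ disjoint \emph{chunks} of $q$ jobs each, and label the jobs of each chunk bijectively by the vectors of $\F_2^{\log q}$.
The \emph{checksum} of a set on a chunk is the sum of the labels of its jobs in that chunk.
A \emph{plan} consists of $t$ \emph{outgoing} chunks, $t$ other \emph{incoming} chunks, and two vectors $z,z'\in\F_2^{\log q}$.
There are at most $q^23^{n/q}$ plans.
A set $W\subseteq V$ \emph{follows} the plan if its checksum is $z$ on every outgoing chunk and $z'$ on every incoming chunk.
These sets form an affine subspace of size $2^n/q^{2t}$, which is easy to enumerate.

For every plan, and every $W$ that follows it and satisfies $|W|,|V\setminus W|\leq(\frac12+\theta)n$, we build two lists:
\begin{itemize}
\item the pairs $(x_1,y_1)=\bigl(\alpha(W\setminus N),\;p_r(N)\bigr)$, where $N\subseteq W$ consists of one job from each incoming chunk;
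\item the pairs $(x_2,y_2)=\bigl(p_\ell(O),\;\beta(V\setminus(W\cup O))\bigr)$, where $O\subseteq V\setminus W$ consists of one job from each outgoing chunk.
\end{itemize}
The arguments of $\alpha$ and $\beta$ have size at most $(\frac12+\theta)n-t\leq(\frac12-\theta)n+1$, so all these values are in the tables.
If $\ell\neq r$, we accept when some pair from each list satisfy $x_1+x_2\leq c_\ell$ and $y_1+y_2\leq c_r$.
This is tested by sorting the first list by $x_1$, storing the prefix minima of $y_1$, and doing one binary search for each member of the second list.
If $\ell=r$, we accept when $\min(x_1+y_1)+\min(x_2+y_2)\leq c_\ell$.

\emph{Running time.}
Each list has at most $q^t$ entries.
Since $\log q\geq9/\sigma$, we have $q^t\geq2^{3n/q}/q$.
All the tests together therefore take time
\[
O^*\bigl(3^{n/q}\cdot2^nq^{-2t}\cdot q^t\bigr)=O^*\bigl(2^n(3/8)^{n/q}\bigr).
\]

\emph{Correctness.}
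The sets $W\setminus N$, $N$, $O$ and $V\setminus(W\cup O)$ partition $V$.
If we accept, we obtain a schedule by taking the assignments that attain the two table values, giving $O$ to machine $\ell$, and giving $N$ to machine $r$.

Conversely, consider a $\sigma$-divisible schedule with its $X,Y,\ell,r$.
Let $I$ be the set of machines $i\notin\{\ell,r\}$ with $S_i\subseteq X$.
At least $\sigma n-q$ jobs $v\in S_\ell\cap X$ lie in chunks.
Two such jobs in the same chunk give different checksums of $X\setminus\{v\}$ on that chunk.
Hence some value $z$ is attained in this way in at least $\sigma n/q-1\geq2t$ chunks.
Likewise, some value $z'$ is attained as the checksum of $X\cup\{v\}$, with $v\in S_r\cap Y$, in at least $2t$ chunks.
Choose $t$ chunks of the first kind and $t$ other chunks of the second kind, and let $O\subseteq S_\ell\cap X$ and $N\subseteq S_r\cap Y$ be the corresponding sets of jobs.

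The set $W:=(X\setminus O)\cup N$ follows this plan and has size $|X|$.
Moreover, $W\setminus N=X\setminus O$ and $V\setminus(W\cup O)=Y\setminus N$.
The entries for $N$ and $O$ thus satisfy $x_1+x_2\leq p_\ell(S_\ell\cap X)$ and $y_1+y_2\leq p_r(S_r\cap Y)$, and the algorithm accepts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scheduling}]
By Lemmas~\ref{divisible} and~\ref{noedges}, instances without edges can be solved in $O^*(2^{(1-\varepsilon_0)n})$ time, for some $0<\varepsilon_0<1$ depending only on $k$.
Let $\gamma:=\varepsilon_0/(4\log k)$, and let $M$ be a maximum matching of $G$, with $\nu$ edges.

If $\nu\geq\gamma n$, apply Theorem~\ref{constrained} with $\mathcal{F}_i:=\{S\subseteq V:p_i(S)\leq c_i\}$.
This saves a constant fraction of the exponent.

Otherwise, enumerate the $k^{2\nu}\leq2^{\varepsilon_0n/2}$ assignments of the endpoints of $M$ to machines, and discard those that put two adjacent jobs on one machine.
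For each remaining assignment, subtract the assigned loads from the capacities, and set $p_i(v):=\infty$ whenever an unassigned job $v$ has a neighbor on machine $i$.
As $M$ is maximum, no two unassigned jobs are adjacent, so what remains is an instance without edges.
The total time is $O^*(2^{(1-\varepsilon_0/2)n})$.
\end{proof}

\section{Conclusions and Open Problems}\label{conclusions}
For a fixed number of colors, every edge of a matching saves a constant factor over inclusion-exclusion, no matter what else is required of the color classes.
As a consequence, Bin Packing with Conflicts can be solved exponentially faster than $2^n$ for every fixed number of bins.

Our constants are extremely small, and they tend to zero as $k$ grows.
The main question left by this work is open even without conflicts (see~\cite{NPSW23,DDGGW26}).

\begin{open}
Can Bin Packing be solved in $O^*((2-\varepsilon)^n)$ time for some $\varepsilon>0$ that does not depend on the number of bins?
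\end{open}

Two extensions of Theorem~\ref{constrained} would also be interesting.
The first is counting.
Theorem~\ref{threeway} computes its sum exactly, but the cases of Lemma~\ref{dichotomy} overlap, so our algorithm only decides whether a constrained coloring exists.
The second is to replace the matching by a linear number of disjoint forbidden triples.
The proof of Lemma~\ref{identity} uses the fact that the number of guards in $C$ is determined by one count from $A$ and one count from $B$.
When a guard consists of two vertices this is no longer true, and we do not know how to keep the rank small.

\appendix
\section{Appendix}
\subsection{Lower Bound for Section~\ref{redcol}}\label{lower}
We show that the saving in Theorem~\ref{constrained} is optimal up to the value of $\varepsilon_k$.

\begin{theorem}
Let $k\geq2$, and let $G$ consist of $\nu$ disjoint edges and $n-2\nu$ isolated vertices.
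Every bounded-error randomized algorithm for constrained $k$-coloring of $G$ makes $\Omega(2^{n-2\nu})$ oracle queries in the worst case.
\end{theorem}
\begin{proof}
Let $P$ contain one endpoint of each edge, and let $W$ be the set of isolated vertices.
Given a bit $x_Z$ for every $Z\subseteq W$, let $\mathcal{F}_1:=\{P\cup Z:x_Z=1\}$, let $\mathcal{F}_2$ contain all sets, and let $\mathcal{F}_i:=\{\emptyset\}$ for $i\geq3$.
Both $P\cup Z$ and its complement are independent, so a solution exists if and only if some $x_Z$ equals one.
Each query reveals at most one of the bits, and computing the OR of $2^{n-2\nu}$ bits with bounded error requires $\Omega(2^{n-2\nu})$ queries.
\end{proof}

\end{document}
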